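\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{sivekthm}{Theorem}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hto}{\check{HM}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Lagrangian concordance and monopole knot homology\\ via the Liouville flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sivek's theorem that his Legendrian invariant in
monopole knot homology is functorial under Lagrangian concordance. After
subtracting an exact form from the Liouville form, the concordance becomes
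a union of flow lines, and the flow carries a closure of one knot to a
closure of the other. The proof needs no Lagrangian neighborhood theorem,
no comparison of framings, and no homology computation. It applies in any
Liouville cobordism, so it also yields Sivek's theorem on contact
$(+1)$-surgery.
\end{abstract}

\section{Introduction}

Two Legendrian knots in a contact 3-manifold $(Y,\xi)$ are \emph{Lagrangian
concordant} if they are the negative and positive ends of a Lagrangian
cylinder in the symplectization of $Y$ \cite{Ch}. Floer homology provides
obstructions to such cylinders. In \cite{S}, Sivek assigned to a Legendrian
knot $\K$ and an integer $g\geq2$ a class
\[
\ell_g(\K)\in KHM(-Y,K)\otimes\RR
\]
in monopole knot homology with Novikov coefficients, defined up to
automorphism. It is the contact invariant of a closed contact manifold, called
a closure, built from the complement of $\K$. The property that set this class
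apart from its Heegaard Floer predecessor \cite{LOSS} is the following.

\begin{sivekthm}[{\cite[Theorem 6.3]{S}}]
If $Y$ is a homology sphere and $\K_0$ is Lagrangian concordant to $\K_1$,
then some homomorphism $KHM(-Y,K_1)\otimes\RR\to KHM(-Y,K_0)\otimes\RR$ takes
$\ell_g(\K_1)$ to $\ell_g(\K_0)$.
\end{sivekthm}

The purpose of this paper is to give a simpler proof. It establishes a more
general statement at no extra cost.

\begin{mainthm}
Suppose that a Liouville cobordism from $(Y_0,\xi_0)$ to $(Y_1,\xi_1)$
contains a Lagrangian concordance from $\K_0$ to $\K_1$. Then for each
$g\geq2$ there is an $\RR$-linear map
\[
KHM(-Y_1,K_1)\otimes\RR\to KHM(-Y_0,K_0)\otimes\RR
\]
taking $\ell_g(\K_1)$ to $\ell_g(\K_0)$.
\end{mainthm}

When the cobordism is a piece of a symplectization, this is Sivek's theorem
with no hypothesis on $Y$ (Corollary \ref{cor:concordance}). When it is a
Weinstein 2-handle, it is his theorem on contact $(+1)$-surgery
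\cite[Theorem 5.1]{S} (Corollary \ref{cor:surgery}).

We keep Sivek's overall plan, which is to build a symplectic cobordism between
closures and apply the naturality of the contact invariant of closed
manifolds. The work lies in building the cobordism, and in \cite{S} this takes
three steps. First, the pieces used to close up the two knot complements are
made contactomorphic, using Chantraine's theorem that $tb(\K_0)=tb(\K_1)$ and
gluing maps corrected by Dehn twists. Second, Weinstein's Lagrangian
neighborhood theorem is applied along the noncompact cylinder, where it has to
be compatible with both ends. Third, a duality and Mayer--Vietoris argument
verifies a cohomological condition. Baldwin and Sivek \cite[Theorem 4.2]{BS2}
proved the analogous theorem for a related invariant and for all $Y$; they too
replace a model neighborhood supplied by Weinstein's theorem. The Heegaard
Floer arguments of \cite{GJ} and \cite{BLW} are of a different kind, but they
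require the Lagrangian to be regular or decomposable.

Our proof replaces the three steps by one partition of unity. We change the
Liouville form by an exact form so that the Liouville vector field runs along
the concordance from one end to the other. This only involves prescribing the
first derivatives of a function at points of the concordance. The nearby flow
lines then automatically form a piece of a symplectization, and they identify
a neighborhood of $\K_0$ with a neighborhood of $\K_1$. We never have to
compare two closures, because we choose one for $\K_0$ and let the flow
determine the one for $\K_1$. The resulting cobordism is exact by
construction.

Making the Liouville field tangent to an exact Lagrangian is a familiar idea.
It underlies the regular Lagrangians of Eliashberg, Ganatra, and Lazarev
\cite{EGL}. The closest precedent we know for Lemma \ref{lem:straighten} is in
the work of Conway, Etnyre, and Tosun \cite[Section 3]{CET}, who add an exact
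form for this purpose when showing that decomposable cobordisms are regular.
Our contribution is to observe that this can be done for any concordance
without a local model, and that the rest of the geometry in Sivek's theorem
then follows from the flow.

Section \ref{sec:background} states the naturality theorem, which is the only
Floer-theoretic input to the proof. Section \ref{sec:invariant} recalls the
definition of $\ell_g$. Section \ref{sec:concordance} contains the proof and
its consequences. As in \cite{S}, a script letter $\K$ denotes a Legendrian
knot and $K$ denotes the underlying smooth knot. Contact structures are
cooriented, and contact embeddings preserve coorientations.

\section{Contact invariants in monopole Floer homology\label{sec:background}}

Let $\RR$ be the Novikov field over $\mathbb{Z}/2\mathbb{Z}$. A 1-cycle $\eta$
in a closed, connected, oriented 3-manifold $Y$ determines a local system
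$\Gamma_\eta$ with fiber $\RR$, and hence a monopole Floer group
$\Hto(Y;\Gamma_\eta)$ \cite{KM-book}. If $R\subset Y$ is a closed, connected,
oriented surface of genus $g\geq2$, then $\Hto(Y|R;\Gamma_\eta)$ denotes the
summand given by the $\mathrm{Spin}^c$ structures with
$\langle c_1(\mathfrak{s}),R\rangle=2g-2$. A contact structure $\xi$ on $Y$
determines a class $\psi(\xi)\in\Hto(-Y;\Gamma_\eta)$, supported in the
$\mathrm{Spin}^c$ structure of $\xi$ \cite{KM-contact,KMOS}.

\begin{defn}
Let $(Y_0,\xi_0)$ and $(Y_1,\xi_1)$ be closed, connected contact 3-manifolds.
A \emph{Liouville cobordism} from the first to the second is a compact,
connected 4-manifold $X$ with boundary $Y_0\sqcup Y_1$, together with a 1-form
$\lambda$, such that:
\begin{enumerate}
\item $\omega=d\lambda$ is symplectic, and $\lambda|_{Y_i}$ is a contact form
for $\xi_i$;
\item the \emph{Liouville field} $V$, defined by $\iota_V\omega=\lambda$, points
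into $X$ along $Y_0$ and out of $X$ along $Y_1$.
\end{enumerate}
\end{defn}

These are also called exact symplectic cobordisms. We write $X^\dagger$ for $X$
regarded as a cobordism from $-Y_1$ to $-Y_0$. The following theorem comes
from work of Hutchings and Taubes \cite[Theorem 1.9]{HT}; see
\cite[Section 2.3]{BS1} for the formulation with local coefficients.

\begin{thm}\label{thm:naturality}
Let $W$ be a Liouville cobordism from $(Y_0,\xi_0)$ to $(Y_1,\xi_1)$. Let
$\eta_i\subset Y_i$ be 1-cycles, and let $\nu\subset W$ be a 2-chain with
$\partial\nu=\eta_1-\eta_0$. Then the cobordism map
\[
\Hto(W^\dagger;\Gamma_\nu):\Hto(-Y_1;\Gamma_{\eta_1})\to\Hto(-Y_0;\Gamma_{\eta_0})
\]
takes $\psi(\xi_1)$ to a unit multiple of $\psi(\xi_0)$.
\end{thm}

Sivek uses an earlier naturality theorem, due to Mrowka and Rollin. For
concordances in a symplectization it would serve us equally well; see Remark
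\ref{rem:MR}.

\section{The Legendrian invariant\label{sec:invariant}}

Fix $g\geq2$, and let $\K\subset(Y,\xi)$ be a Legendrian knot. Following
\cite[Section 3.1]{S}, a \emph{closure} of $\K$ of genus $g$ is a contact
manifold $(\bar Y,\bar\xi)$ obtained in three steps.
\begin{enumerate}
\item Delete the interior of a standard neighborhood of $\K$. This leaves a
convex boundary torus with two longitudinal dividing curves. As sutures, take
two oppositely oriented meridians, each crossing each dividing curve once.
\item Take a closed surface $T_0$ of genus $g$ and simple closed curves
$a,b\subset T_0$ that cross once. Give $T_0\times I$ the $I$-invariant contact
structure whose negative region is an annular neighborhood of $a$. Cut it open
along a convex copy of $b\times I$. Attach the two resulting annuli to
neighborhoods of the sutures, matching the dividing sets, and round the edges.
\item The boundary now consists of two convex surfaces of genus $g$. Glue them
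by a diffeomorphism that exchanges positive and negative regions and matches
the dividing curves lying on the same side of $a$.
\end{enumerate}
Let $\bar R\subset\bar Y$ be the surface along which the last gluing was made.
The closure also comes with a curve $\eta\subset\bar R$ defining the local
system. It will not matter to us which curve this is.

Topologically, $(\bar Y,\bar R)$ is a closure of the sutured knot complement in
the sense of Kronheimer and Mrowka \cite{KM-sutured}. Thus
$\Hto(-\bar Y|\bar R;\Gamma_\eta)$ is monopole knot homology with local
coefficients, which we write as $KHM(-Y,K)\otimes\RR$. The negative region of
$\bar R$ is an annulus, so $\langle c_1(\bar\xi),\bar R\rangle=2-2g$. After
orientations are reversed, this places $\psi(\bar\xi)$ in that summand.

\begin{defn}[\cite{S}]\label{def:ell}
The Legendrian invariant $\ell_g(\K)$ is the class
$\psi(\bar\xi)\in\Hto(-\bar Y|\bar R;\Gamma_\eta)$ of any closure of $\K$ of
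genus $g$.
\end{defn}

The notation is justified in \cite[Section 3]{S}, where different closures of
the same genus are shown to give the same class up to isomorphism. That fact
is presupposed by the statement of Sivek's theorem, but it is not a step in
the proof below. Like the original proof, ours produces one closure of each
knot and a map between their Floer groups.

All we need to know about the construction is that it is local.

\begin{lem}\label{lem:local}
Let $N\subset Y$ be a compact solid torus neighborhood of $\K$. There is a
compact contact manifold $Z$, which agrees with $N$ on a collar of its
boundary and contains a surface $\bar R$ and a curve $\eta\subset\bar R$, with
the following property. For every contact embedding $\phi$ of $N$ in a closed,
connected contact 3-manifold $Y'$, the manifold
\[
\bigl(Y'\setminus\Int\phi(N)\bigr)\cup_\phi Z,
\]
together with $\bar R$ and $\eta$, is a closure of $\phi(\K)$ of genus $g$.
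\end{lem}

\begin{proof}
Choose a standard neighborhood of $\K$ in $\Int N$, and let $Z$ be the result
of applying the three steps above to $N$ in place of $Y$. They change nothing
near $\partial N$. The embedding $\phi$ carries the chosen standard
neighborhood, sutures, and gluing maps to such choices for $\phi(\K)$.
Performing the three steps in $Y'$ with those choices gives the displayed
manifold.
\end{proof}

\section{Lagrangian concordance\label{sec:concordance}}

\begin{defn}\label{def:concordance}
Let $(X,\lambda)$ be a Liouville cobordism from $(Y_0,\xi_0)$ to $(Y_1,\xi_1)$,
and let $\K_i\subset Y_i$ be Legendrian knots. A \emph{Lagrangian concordance}
from $\K_0$ to $\K_1$ is a properly embedded Lagrangian annulus $L\subset X$,
with $L\cap Y_i=\K_i$, that is tangent to the Liouville field near
$\partial L$.
\end{defn}

\begin{thm}\label{thm:main}
Suppose that a Liouville cobordism from $(Y_0,\xi_0)$ to $(Y_1,\xi_1)$
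contains a Lagrangian concordance from $\K_0$ to $\K_1$. Then for each
$g\geq2$ there is an $\RR$-linear map
\[
KHM(-Y_1,K_1)\otimes\RR\to KHM(-Y_0,K_0)\otimes\RR
\]
taking $\ell_g(\K_1)$ to $\ell_g(\K_0)$.
\end{thm}

Write $(X,\lambda)$ for the cobordism, $V$ for its Liouville field, and $L$ for
the concordance.

\subsection{Straightening the Liouville field}

\begin{lem}\label{lem:straighten}
There is a function $f:X\to\mathbb{R}$, locally constant near $\partial X$, such
that the Liouville flow of $\lambda-df$ carries every point of $\K_0$ along $L$
to a point of $\K_1$.
\end{lem}

\begin{proof}
Identify $L$ with $S^1\times[0,1]$ so that $\K_i=S^1\times\{i\}$, and let $r$ be
the second coordinate. Near $\partial L$ the field $V$ is tangent to $L$ and
satisfies $dr(V)>0$. Interpolating between $V$ and $\partial_r$ gives a vector
field $v$ tangent to $L$, with $v=V$ near $\partial L$ and $dr(v)>0$ everywhere.
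Since $L$ is compact, every trajectory of $v$ runs from $\K_0$ to $\K_1$.
Consider the section
\[
\sigma=\lambda-\iota_v\omega
\]
of $T^*X|_L$, which vanishes near $\partial L$. It suffices to find $f$, locally
constant near $\partial X$, with $df=\sigma$ at every point of $L$. For then
$\lambda-df=\iota_v\omega$ at these points, so the new Liouville field equals
$v$ on $L$.

Since $L$ is Lagrangian, the restriction of $\sigma$ to $TL$ equals that of
$\lambda$, and this 1-form is closed. It vanishes on $\K_0$, which generates
$H_1(L)$, so it equals $du$ for some $u:L\to\mathbb{R}$. Near $\K_i$ the function
$u$ is a constant $c_i$. The conditions
\begin{equation}\label{eq:jet}
f=u\quad\text{and}\quad df=\sigma\qquad\text{at all points of }L
\end{equation}
can be solved locally on $X$:
\begin{itemize}
\item On a thin collar of $Y_i$, take $f=c_i$.
\item On $\Int X\setminus L$, take $f=0$.
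\item In a chart $(x,y)\in\mathbb{R}^2\times\mathbb{R}^2$ of $\Int X$ in which
$L=\{y=0\}$, write $\sigma=du+b_1(x)\,dy_1+b_2(x)\,dy_2$ and take
$f=u(x)+b_1(x)y_1+b_2(x)y_2$.
\end{itemize}
Cover $X$ by the two collars and finitely many sets of the other two kinds.
Let $f_k$ be the local solutions, let $\rho_k$ be a subordinate partition of
unity, and put $f=\sum\rho_kf_k$. Then $f=c_i$ near $Y_i$, and at points of $L$
the conditions \eqref{eq:jet} for the $f_k$ give
\[
df=\sum\rho_k\,\sigma+u\,d\Bigl(\sum\rho_k\Bigr)=\sigma.\qedhere
\]
\end{proof}

\subsection{Transporting a closure}

For a manifold $M$ and a positive function $\tau$ on it, write
\[
M^\tau=\{(s,p)\in\mathbb{R}\times M\mid 0\leq s\leq\tau(p)\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $\lambda$ by the form $\lambda-df$ of Lemma \ref{lem:straighten}. This
changes neither $\omega$ nor the Liouville form near $\partial X$. Let $V$ now
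denote the new Liouville field, let $\varphi_s$ be its flow, and put
$\alpha=\lambda|_{Y_0}$.

The trajectories starting on $\K_0$ reach $Y_1$, and they do so transversely.
By the implicit function theorem, so does the trajectory starting at any point
$p$ of a small compact solid torus neighborhood $N\subset Y_0$ of $\K_0$, at a
time $\tau(p)>0$ that depends smoothly on $p$. The map
\[
\Phi:N^\tau\to X,\qquad\Phi(s,p)=\varphi_s(p),
\]
is an embedding: it is an immersion because $V$ is transverse to $Y_0$, and it
is injective because a trajectory can meet $Y_0$ only at its initial point.
From $\mathcal{L}_V\lambda=\lambda$ and $\lambda(V)=0$ we get
\begin{equation}\label{eq:tube}
\Phi^*\lambda=e^s\alpha.
\end{equation}
In particular the endpoint map $\phi(p)=\Phi(\tau(p),p)$ satisfies
$\phi^*\lambda=e^\tau\alpha$, so it is a contact embedding $N\to Y_1$. It embeds
the circle $\K_0$ in the circle $\K_1$, so $\phi(\K_0)=\K_1$.

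Take $Z\supset\bar R\supset\eta$ as in Lemma \ref{lem:local} for this $N$.
Applying that lemma to the inclusion of $N$ and to $\phi$, we see that
\[
(\bar Y_0,\bar\xi_0)=(Y_0\setminus\Int N)\cup Z
\qquad\text{and}\qquad
(\bar Y_1,\bar\xi_1)=\bigl(Y_1\setminus\Int\phi(N)\bigr)\cup_\phi Z
\]
are closures of $\K_0$ and $\K_1$ of genus $g$.

Using a cutoff function, choose a contact form $\bar\alpha$ for $Z$ and a
positive function $\bar\tau$ on $Z$ that agree with $\alpha$ and $\tau$ on a
collar of $\partial Z=\partial N$. Over this collar,
$(Z^{\bar\tau},e^s\bar\alpha)$ and $(N^\tau,e^s\alpha)$ are identical. By
\eqref{eq:tube} we may therefore cut the latter out of $X$ and put the former
in its place. The result is a smooth manifold
\[
W=\bigl(X\setminus\Phi((\Int N)^\tau)\bigr)\cup Z^{\bar\tau}
\]
on which $\lambda$ and $e^s\bar\alpha$ fit together into a single Liouville
form. On $Z^{\bar\tau}$ its Liouville field is $\partial_s$, which points inward
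along $s=0$ and outward along $s=\bar\tau$. The forms induced on these two
copies of $Z$ are $\bar\alpha$ and $e^{\bar\tau}\bar\alpha$. Hence $W$ is a
Liouville cobordism from $(\bar Y_0,\bar\xi_0)$ to $(\bar Y_1,\bar\xi_1)$.

The two copies of $\eta$ cobound the cylinder $\nu=\eta^{\bar\tau}$, so by
Theorem \ref{thm:naturality} the map $\Hto(W^\dagger;\Gamma_\nu)$ takes
$\psi(\bar\xi_1)$ to a unit multiple of $\psi(\bar\xi_0)$. The two copies of
$\bar R$ cobound $\bar R^{\bar\tau}$, so the first Chern class of any
$\mathrm{Spin}^c$ structure on $W$ has the same value on both. The map therefore
restricts to
\[
\Hto(-\bar Y_1|\bar R;\Gamma_\eta)\to\Hto(-\bar Y_0|\bar R;\Gamma_\eta).
\]
After division by the unit, it takes $\ell_g(\K_1)=\psi(\bar\xi_1)$ to
$\ell_g(\K_0)=\psi(\bar\xi_0)$.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:concordance}
Let $(Y,\xi)$ be any closed, connected contact 3-manifold, and suppose that
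$\K_0$ is Lagrangian concordant to $\K_1$ in its symplectization. Then for each
$g\geq2$ there is a map $KHM(-Y,K_1)\otimes\RR\to KHM(-Y,K_0)\otimes\RR$ taking
$\ell_g(\K_1)$ to $\ell_g(\K_0)$.
\end{cor}

\begin{proof}
Write $\xi=\ker\alpha$. By hypothesis there is a Lagrangian cylinder in
$(\mathbb{R}\times Y,d(e^s\alpha))$ that, outside a compact set, agrees with
$\mathbb{R}\times\K_0$ at the negative end and with $\mathbb{R}\times\K_1$ at the
positive end. For large $C$, its intersection with the Liouville cobordism
$([-C,C]\times Y,e^s\alpha)$ satisfies Definition \ref{def:concordance}, and
Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}\label{cor:surgery}
Let $\K$ and $\cS$ be disjoint Legendrian knots in $Y$, and let
$\K_\cS\subset Y_\cS$ be the image of $\K$ after contact $(+1)$-surgery on $\cS$.
Then for each $g\geq2$ there is a map
$KHM(-Y,K)\otimes\RR\to KHM(-Y_\cS,K_\cS)\otimes\RR$ taking $\ell_g(\K)$ to
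$\ell_g(\K_\cS)$.
\end{cor}

\begin{proof}
The $(+1)$-surgery is undone by a Legendrian surgery supported near $\cS$
\cite[Proposition 8]{DG}. Attaching the corresponding Weinstein 2-handle
\cite{W} to the top of $[0,1]\times Y_\cS$ gives a Liouville cobordism from
$Y_\cS$ to $Y$. The handle misses $[0,1]\times\K_\cS$, so this annulus is a
Lagrangian concordance from $\K_\cS$ to $\K$, and Theorem \ref{thm:main}
applies.
\end{proof}

\begin{rem}\label{rem:MR}
Corollary \ref{cor:concordance} needs no stronger gauge theory than the
original proof. The theorem of Mrowka and Rollin quoted as
\cite[Theorem 2.4]{S} gives naturality, for the summand of the cobordism map
in the canonical $\mathrm{Spin}^c$ structure, whenever
$H^1(W)\to H^1(\bar Y_1)$ is onto. Our $W$ has this property. Indeed,
$A=Y_1\cup\Phi(N^\tau)$ and $\bar A=\bar Y_1\cup Z^{\bar\tau}$ deformation
retract onto $Y_1$ and $\bar Y_1$, and $X/A=W/\bar A$. Thus
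$H^*(W,\bar Y_1)\cong H^*(X,Y_1)$, which vanishes when $X=[-C,C]\times Y$,
whatever $Y$ is.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BLW} J. A. Baldwin, T. Lidman, and C.-M. M. Wong, \emph{Lagrangian
cobordisms and Legendrian invariants in knot Floer homology}, Michigan Math.
J. \textbf{71} (2022); arXiv:1907.09654.

\bibitem{BS1} J. A. Baldwin and S. Sivek, \emph{A contact invariant in sutured
monopole homology}, Forum Math. Sigma \textbf{4} (2016), e12; arXiv:1403.1930.

\bibitem{BS2} J. A. Baldwin and S. Sivek, \emph{Invariants of Legendrian and
transverse knots in monopole knot homology}, J. Symplectic Geom. \textbf{16}
(2018); arXiv:1405.3275.

\bibitem{Ch} B. Chantraine, \emph{Lagrangian concordance of Legendrian knots},
Algebr. Geom. Topol. \textbf{10} (2010), 63--85.

\bibitem{CET} J. Conway, J. B. Etnyre, and B. Tosun, \emph{Symplectic fillings,
contact surgeries, and Lagrangian disks}, Int. Math. Res. Not. (2021);
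arXiv:1712.07287.

\bibitem{DG} F. Ding and H. Geiges, \emph{Symplectic fillability of tight
contact structures on torus bundles}, Algebr. Geom. Topol. \textbf{1} (2001),
153--172.

\bibitem{EGL} Y. Eliashberg, S. Ganatra, and O. Lazarev, \emph{Flexible
Lagrangians}, Int. Math. Res. Not. (2020); arXiv:1510.01287.

\bibitem{GJ} M. Golla and A. Juh\'asz, \emph{Functoriality of the EH class and
the LOSS invariant under Lagrangian concordances}, Algebr. Geom. Topol.
\textbf{19} (2019), 3683--3699.

\bibitem{HT} M. Hutchings and C. H. Taubes, \emph{Proof of the Arnold chord
conjecture in three dimensions, II}, Geom. Topol. \textbf{17} (2013),
2601--2688.

\bibitem{KM-contact} P. B. Kronheimer and T. S. Mrowka, \emph{Monopoles and
contact structures}, Invent. Math. \textbf{130} (1997), 209--255.

\bibitem{KM-book} P. B. Kronheimer and T. S. Mrowka, \emph{Monopoles and
three-manifolds}, Cambridge University Press, 2007.

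\bibitem{KM-sutured} P. B. Kronheimer and T. S. Mrowka, \emph{Knots, sutures,
and excision}, J. Differential Geom. \textbf{84} (2010), 301--364.

\bibitem{KMOS} P. B. Kronheimer, T. S. Mrowka, P. Ozsv\'ath, and Z. Szab\'o,
\emph{Monopoles and lens space surgeries}, Ann. of Math. \textbf{165} (2007),
457--546.

\bibitem{LOSS} P. Lisca, P. Ozsv\'ath, A. I. Stipsicz, and Z. Szab\'o,
\emph{Heegaard Floer invariants of Legendrian knots in contact
three-manifolds}, J. Eur. Math. Soc. \textbf{11} (2009), 1307--1363.

\bibitem{S} S. Sivek, \emph{Monopole Floer homology and Legendrian knots},
Geom. Topol. \textbf{16} (2012), 751--779. Numbering follows the July 2011
version, arXiv:1107.6028.

\bibitem{W} A. Weinstein, \emph{Contact surgery and symplectic handlebodies},
Hokkaido Math. J. \textbf{20} (1991), 241--251.

\end{thebibliography}

\end{document}
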